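# THE FRICKE GROUP OF THE MIRROR FAMILY OF POLARIZED K3 SURFACES

Claude

*Autonomous unpublished manuscript*

**Introduction.** In **[3]** Dolgachev pairs the K3 surfaces of degree $2n$ with the K3 surfaces polarized by the lattice
$$M_n=U\perp E_8\perp E_8\perp\langle -2n\rangle .$$
The moduli space ${\bf K}_{M_n}$ of the latter is the quotient of a period domain by the group of isometries of the K3 lattice that fix $M_n$ pointwise. Theorem (7.1) of **[3]** computes this group and concludes that
$${\bf K}_{M_n}\cong H/\Gamma_0(n)^+,$$
where $H$ is the upper half-plane and $\Gamma_0(n)^+$ is generated by $\Gamma_0(n)$ and the Fricke involution $t\mapsto -1/(nt)$. We give a short proof of this theorem for all $n\ge 1$.

The usual approach works in the rank 3 lattice $M_n^\perp\cong U\perp\langle 2n\rangle$. By a result of Nikulin **[9]**, one has to find its isometries that act trivially on the discriminant group. Dolgachev lifts such an isometry to $SL(2,{\bf R})$, writes the entries as multiples of square roots, and analyses the primes dividing them. Ma **[8]** uses an order in a matrix algebra and tests the Atkin–Lehner elements on the discriminant group. Zemel **[11]** treats a larger class of lattices with tools developed for normalizers of congruence subgroups. Hashimoto and Lee **[5]** treat all even lattices of rank 3 by means of Clifford algebras.

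We work instead in the unimodular lattice $U\perp U$, viewed as the lattice of integral $2\times 2$ matrices. The group to be computed is then, by definition, the stabilizer of a single vector, and we take this vector to be the Fricke matrix
$$w=\begin{pmatrix}0&-1\\ n&0\end{pmatrix}.$$
The isometries of the matrix lattice are found by diagonalizing one idempotent. The congruence defining $\Gamma_0(n)$ says that $w^{-1}Aw$ is integral, and the Fricke involution is the reflection in the identity matrix. The proof needs no discriminant groups, no lifting to a spin group, no Atkin–Lehner elements and no factorization of $n$.

The closest earlier work is that of Clingher, Doran, Lewis and Whitcher (**[2]**, §3.2). They start from the known moduli space for the lattice $U\perp E_8\perp E_8$ and describe the image of ${\bf K}_{M_n}$ in it by the pair $j(t),j(nt)$. The group $\Gamma_0(n)$ appears there by the same matrix computation as here. The matrix model of $U\perp U$, its use together with elementary divisors, and the statement of Lemma (1.1) are classical; see **[4]** and **[6]**, Appendix C. The proof in **[6]** again uses real matrices and square roots. Ours adapts to ${\bf Z}$ a standard argument for Frobenius's theorem on linear maps preserving the determinant. What is offered here is the assembly of these ingredients into a direct computation of the group over ${\bf Z}$.

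Sections 1–3 contain the proof, which uses only linear algebra. Section 4 is independent of Theorem (3.1). For completeness, it derives from the Torelli theorem that the points of ${\bf K}_{M_n}$ classify polarized surfaces, using the definition as corrected by Alexeev and Engel **[1]**.

**1. The lattice of $2\times2$ matrices.** Let $\Lambda$ be the group of integral $2\times 2$ matrices, with standard basis $e_{ij}$, identity matrix $I$, and bilinear form
$$(x,y)=x_{12}y_{21}+x_{21}y_{12}-x_{11}y_{22}-x_{22}y_{11}.$$
The diagonal and the antidiagonal matrices form two orthogonal hyperbolic planes, so $\Lambda\cong U\perp U$. We have
$$(x,x)=-2\det x,\qquad (x,I)=-\operatorname{tr}x. \tag{1}$$
In particular $(I,I)=-2$, and the reflection in $I$ is the isometry
$$r(x)=x-(\operatorname{tr}x)I,\qquad r\begin{pmatrix}a&b\\ c&d\end{pmatrix}=\begin{pmatrix}-d&b\\ c&-a\end{pmatrix}.$$
Let $G\subset O(\Lambda)$ be the group of maps
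$$x\mapsto AxB^{-1},\qquad A,B\in GL(2,{\bf Z}),\quad \det A=\det B .$$

**Lemma (1.1).** $O(\Lambda)=G\cup Gr$.

*Proof.* Let $\sigma\in O(\Lambda)$. We are free to replace $\sigma$ by $g\sigma$ with $g\in G$. Since $\det\sigma(I)=1$, we may multiply by $\sigma(I)^{-1}$ and assume that $\sigma(I)=I$.

By (1), $\sigma$ now preserves both trace and determinant. So $p=\sigma(e_{11})$ has trace $1$ and determinant $0$, and $p^2=p$ by the Cayley–Hamilton theorem. Hence ${\bf Z}^2=\operatorname{im}p\oplus\ker p$ with both summands of rank one, which means that $p$ is conjugate to $e_{11}$ under $GL(2,{\bf Z})$. After this conjugation $\sigma$ fixes $I$ and $e_{11}$, and so all diagonal matrices.

It then preserves their orthogonal complement ${\bf Z}e_{12}+{\bf Z}e_{21}$, whose only primitive isotropic vectors are $\pm e_{12},\pm e_{21}$. Conjugating by $\operatorname{diag}(1,-1)$ if necessary, we get $\sigma(e_{12})=e_{12}$ or $e_{21}$. Since $(e_{12},e_{21})=1$, the map $\sigma$ is either the identity or the transposition. The transposition lies in $Gr$, because
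$$x^{T}=J\,r(x)\,J,\qquad J=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}. \tag{2}$$
∎

**2. The mirror lattice and its period space.** Put $S=U\perp E_8\perp E_8$, with $E_8$ negative definite. Then $L=S\perp\Lambda$ is the K3 lattice. Fix $n\ge1$ and consider the primitive vectors
$$e=\begin{pmatrix}0&1\\ n&0\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\ n&0\end{pmatrix},\qquad (e,e)=2n,\quad (w,w)=-2n .$$
The orthogonal complement of $e$ in $L$ is the orthogonal sum of the hyperbolic plane of diagonal matrices and
$$M_n=S\perp{\bf Z}w .$$
Thus $M_n$ is the mirror lattice of $\langle 2n\rangle$ in the sense of **[3]**. Any other primitive embedding of it in $L$ is equivalent to this one, by Lemma (4.1) below. Its orthogonal complement is
$$N=\{x\in\Lambda:\ x_{21}=nx_{12}\}.$$

**Definition.** As in **[3]**, we set
$$D_{M_n}=\{[x]\in{\bf P}(N_{\bf C}):\ (x,x)=0,\ (x,\bar x)>0\},$$
$$\Gamma_{M_n}=\{\sigma\in O(L):\ \sigma|_{M_n}={\rm id}\},\qquad {\bf K}_{M_n}=D_{M_n}/\Gamma_{M_n}.$$
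An element of $\Gamma_{M_n}$ is determined by its restriction to $N$, so we also regard $\Gamma_{M_n}$ as a subgroup of $O(N)$.

An isotropic vector $x\in N_{\bf C}$ satisfies $x_{11}x_{22}=nx_{12}^2$. If $x_{22}=0$, it is a multiple of $e_{11}$ and $(x,\bar x)=0$. Otherwise it is a multiple of
$$\mu(t)=\begin{pmatrix}nt^2&t\\ nt&1\end{pmatrix}$$
for a unique $t\in{\bf C}$, and
$$(\mu(t),\overline{\mu(t)})=-n(t-\bar t)^2=4n(\operatorname{Im}t)^2.$$
So $t$ identifies $D_{M_n}$ with ${\bf C}\setminus{\bf R}$, and one connected component $D_{M_n}^+$ with $H$. Note that $t$ can be read off from the column space of $\mu(t)$, which is the line spanned by $\binom t1$.

**3. The monodromy group.** Let $\Gamma_0(n)\subset PSL(2,{\bf Z})$ be the subgroup of matrices with lower left entry divisible by $n$. Let $\Gamma_0(n)^+\subset PSL(2,{\bf R})=\operatorname{Aut}(H)$ be generated by $\Gamma_0(n)$ and $F:t\mapsto -1/(nt)$.

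**Theorem (3.1)** (Dolgachev). *The stabilizer $\Gamma'_{M_n}$ of $D_{M_n}^+\cong H$ has index $2$ in $\Gamma_{M_n}$, and it acts on $H$ as the group $\Gamma_0(n)^+$. Consequently*
$${\bf K}_{M_n}\cong H/\Gamma_0(n)^+ .$$
*The action is faithful if $n>1$, and its kernel is $\{\pm{\rm id}_N\}$ if $n=1$.*

*Proof.* An isometry of $L$ that fixes $S$ pointwise preserves $S^\perp=\Lambda$. Hence $\Gamma_{M_n}$ is the stabilizer of $w$ in $O(\Lambda)$. The reflection $r$ fixes $w$, since $\operatorname{tr}w=0$. The map $x\mapsto AxB^{-1}$ with $A=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in GL(2,{\bf Z})$ fixes $w$ exactly when
$$B=w^{-1}Aw=\begin{pmatrix}d&-c/n\\ -nb&a\end{pmatrix}.$$
This matrix has the same determinant as $A$, and it is integral if and only if $n\mid c$. Writing $\rho_A(x)=Ax(w^{-1}Aw)^{-1}$, we obtain from Lemma (1.1)
$$\Gamma_{M_n}=\{\rho_A,\ \rho_A r:\ A\in GL(2,{\bf Z}),\ n\mid c\}. \tag{3}$$

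The column space of $AxB^{-1}$ is the image under $A$ of the column space of $x$. So $\rho_A$ acts on $D_{M_n}$ by $t\mapsto (at+b)/(ct+d)$. The first column of $r(\mu(t))$ is $\binom{-1}{nt}$, so $r$ acts as $F$.

It follows that an element of (3) preserves $H$ if $\det A=1$ and exchanges the two half-planes if $\det A=-1$. The second case occurs, for instance with $A=\operatorname{diag}(1,-1)$. Therefore $\Gamma'_{M_n}$ has index $2$, its image in $\operatorname{Aut}(H)$ is the group $\Gamma_0(n)\cup\Gamma_0(n)F=\Gamma_0(n)^+$, and
$$D_{M_n}/\Gamma_{M_n}=H/\Gamma'_{M_n}=H/\Gamma_0(n)^+.$$

It remains to find the kernel. If $\rho_A$ acts trivially, then $A=\pm I$ and $\rho_A={\rm id}$. The element $\rho_Ar$ acts trivially exactly when $Aw$ is scalar. Since $Aw$ is primitive, this means $Aw=\pm I$, that is, $n=1$ and $A=\pm J$. In this case $\rho_Ar(x)=-x^T$ by (2), and $N$ is the lattice of symmetric matrices, so $\rho_Ar$ restricts to $-{\rm id}_N$. ∎

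**Remarks (3.2).** 1. Another identification of $D_{M_n}^+$ with $H$ replaces the group by a conjugate in $PSL(2,{\bf R})$. This is the form in which the theorem is stated in **[3]**. For $n=1$ the equality $\Gamma'_{M_n}=\Gamma_0(n)^+$ stated there must be read modulo $\pm{\rm id}_N$.

2. By **[9]**, Corollary 1.5.2, $\Gamma_{M_n}$ is the kernel of $O(N)\to\operatorname{Aut}(N^*/N)$. We have not used this, but it shows that (3) also computes that kernel.

**4. Points of the moduli space.** We first check that the choice of embedding in Section 2 was no restriction.

**Lemma (4.1).** *Every primitive embedding $i:M_n\to L$ is the restriction of an isometry of $L$.*

*Proof.* The unimodular lattice $i(S)$ is an orthogonal summand of $L$, and its complement is even unimodular of signature $(2,2)$. An indefinite even unimodular lattice is determined by its signature (**[10]**, Chapter V), so this complement is isomorphic to $\Lambda$. We may therefore assume that $i$ is the identity on $S$.

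Then $i(w)\in\Lambda$ is a primitive matrix of determinant $n$. Its elementary divisors are $1$ and $n$, like those of $w$. Hence $i(w)=AwB^{-1}$ with $A,B\in GL(2,{\bf Z})$, and taking determinants gives $\det A=\det B$. ∎

Fix $h\in(M_n)_{\bf R}$ with $(h,h)>0$ that is orthogonal to no nonzero vector of $M_n$.

**Definition** (**[1]**). A *pseudo-ample $M_n$-polarized K3 surface* is a K3 surface $X$ with a primitive lattice embedding $j:M_n\to\operatorname{Pic}(X)$ such that $j(h)$ is nef. An isomorphism $(X,j)\to(X',j')$ is an isomorphism $f:X\to X'$ with $f^*j'=j$.

A *root* of $X$ is a class $\delta\in \operatorname{Pic}(X)$ with $(\delta,\delta)=-2$. We use the following standard results (**[7]**, Chapters 7 and 8).

(i) *Surjectivity of the period map.* If $\omega\in L_{\bf C}$ satisfies $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$, there are a K3 surface $X$ and an isometry $\phi:H^2(X,{\bf Z})\to L$ with $\phi(H^{2,0}(X))={\bf C}\omega$.

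(ii) *Global Torelli theorem.* A Hodge isometry $H^2(X',{\bf Z})\to H^2(X,{\bf Z})$ that takes an ample class to an ample class is induced by an isomorphism $X\to X'$.

(iii) *The ample cone.* Let $X$ be projective. For every root $\delta$, one of $\pm\delta$ is effective. A class in the positive cone of $\operatorname{Pic}(X)_{\bf R}$ is ample if and only if it is positive on all effective roots. Every class in that cone can be made nef by a product of reflections in roots.

**Proposition (4.2).** *The period map is a bijection from the set of isomorphism classes of pseudo-ample $M_n$-polarized K3 surfaces onto ${\bf K}_{M_n}$.*

*Proof.* The argument is the standard one; compare **[1]**. Given $(X,j)$, Lemma (4.1) provides an isometry $\phi:H^2(X,{\bf Z})\to L$ such that $\phi j$ is the inclusion of $M_n$. It is unique up to $\Gamma_{M_n}$. So $\phi(H^{2,0}(X))\in D_{M_n}$ gives a well-defined point of ${\bf K}_{M_n}$.

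Conversely, given a point of $D_{M_n}$, take $(X,\phi)$ as in (i). By the Lefschetz theorem on $(1,1)$-classes, $\phi^{-1}(M_n)\subset\operatorname{Pic}(X)$. In particular $X$ has a divisor of positive square, so it is projective. Composing $\phi$ with $-1$ or with reflections in roots does not change the period, so by (iii) we may assume that $\phi^{-1}(h)$ is nef. Then $j=\phi^{-1}|_{M_n}$ is a polarization, which proves surjectivity.

Suppose that $(X,j)$ and $(X',j')$ give the same point. Then there is a Hodge isometry $\psi:H^2(X',{\bf Z})\to H^2(X,{\bf Z})$ with $\psi j'=j$. Let $a$ and $a'$ be ample classes on $X$ and $X'$. By the Hodge index theorem, the roots of $X$ orthogonal to $j(M_n)$ form a finite root system $R$. Each of $a$ and $\psi(a')$ defines a system of positive roots in $R$. The Weyl group of $R$ is transitive on such systems and fixes $j(M_n)$ pointwise. Composing $\psi$ with one of its elements, we may assume that $\psi(a')$ is positive on the effective roots in $R$.

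Now let $\delta\notin R$ be an effective root. Its projection to $j(M_n)_{\bf Q}$ is nonzero, so $(\delta,j(h))\ne0$ by the choice of $h$. Since $j(h)$ is nef,
$$(\psi^{-1}\delta,j'(h))=(\delta,j(h))>0.$$
Thus $\psi^{-1}\delta$ is effective, and $(\delta,\psi(a'))>0$. Finally, $\psi(a')$ lies in the positive cone, because it has positive square and $(\psi(a'),j(h))=(a',j'(h))>0$. By (iii) it is ample, and by (ii) $\psi$ is induced by an isomorphism $(X,j)\to(X',j')$. ∎

**Remark (4.3).** The definition in **[3]** asks only that $j$ send some integral class in a fixed open Weyl chamber of $M_n$ to a nef class. Alexeev and Engel **[1]** observed that this kind of condition is too weak. Their correction does not affect $D_{M_n}$, $\Gamma_{M_n}$ or Theorem (3.1), but Proposition (4.2) needs it whenever $n\ge2$.

To see this, take $\delta=\begin{pmatrix}1&0\\ 1&1\end{pmatrix}\in\Lambda$. It has square $-2$ and is orthogonal to $\mu(t)$, where $t\in H$ solves $nt^2-t+1=0$. It cuts out the hyperplane $w^\perp$ in $(M_n)_{\bf R}$. For $n\ge 2$ this is not the mirror of a root of $M_n$, so it passes through the interior of a Weyl chamber. Choose $h,h'$ as above in that chamber, on opposite sides of the hyperplane. Proposition (4.2), applied to each of them, gives two pairs with period $\mu(t)$.

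Both pairs satisfy the weaker definition, since the mirrors of roots are locally finite and so all vectors of $(M_n)_{\bf R}$ near $h$ (respectively $h'$) go to nef classes. If the pairs were isomorphic, the root corresponding to $\delta$ would be positive on one nef class and negative on another. This contradicts (iii).
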